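\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{bm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\Proof#1{\noindent{\bf Proof#1:}}
\def\endProof{\hfill$\Box$\medskip}
\def\i{{\rm i}}
\def\Lie#1{{\cal L}_{#1}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Weyl{\tilde\partial}
\def\div{{\rm div}\,}
\def\curl{{\rm curl}\,}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{A short derivation of the nonlocal symmetries and conservation laws
of Maxwell's equations from joint potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the results of Anco and The on the
joint electric and magnetic potentials for Maxwell's equations in Lorentz gauge.
These are the classification of the geometric symmetries, which form a
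38-dimensional Lie algebra, and the existence of a 14-dimensional space of
nonlocal symmetries and a 15-dimensional space of nonlocal conservation laws.
The two potentials are combined into one $2\times2$ matrix obeying the Weyl
equation. All of the nonlocal symmetries and currents then come from multiplying
this matrix on the right by an affine function of the coordinates.
The classification follows by substituting plane waves. Nonlocality is decided on
a time slice, where the time component of the potential is free data on which the
electromagnetic field does not depend. The one case left over, the
duality-rotation current, is settled by the flux of a monopole.
The parity assumption in the original classification is also removed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A symmetry or conserved current of Maxwell's equations is local when it can be
written using the spacetime coordinates and finitely many derivatives of the
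field. In Minkowski space the local ones are completely known, through work of
Anco \& Pohjanpelto \cite{AncPoh,PohAnc} that extends earlier discoveries of
Fushchich \& Nikitin \cite{FusNik}. Further examples appear once potentials are
allowed. The most familiar is the helicity, which is the conserved quantity
associated with duality rotations \cite{Cal,CamBar}. Anco \& Bluman \cite{AncBlu}
showed that a gauge must be fixed if local symmetries of a potential system are to
give nonlocal symmetries of the field, and they obtained examples in 2+1
dimensions.

In 3+1 dimensions, Anco \& The \cite{AncThe} imposed Lorentz gauge on a pair of
potentials, one for the field and one for its dual. They classified the geometric
symmetries of this system (Theorem~IV.1 of Ref.~\cite{AncThe}) and found their Lie
algebra (Theorem~IV.3). Their main results are that Maxwell's equations thereby
acquire 14 nonlocal symmetries and 15 nonlocal conservation laws (Theorems~V.2
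and~V.5), all but one of which are parameterized by Killing-Yano tensors. Their
classification integrates six coupled sets of tensor equations. For the currents,
nonlocality is deduced by comparing weights with the classification of local
conservation laws in Ref.~\cite{AncPoh}, and nontriviality requires a further
tensor analysis of curls.

The purpose of this paper is to prove these four theorems by a shorter route. No
result of Ref.~\cite{AncThe} is assumed, and no classification of local symmetries
or currents is needed. The background consists of the Pauli matrix identities, the
classical list of conformal Killing vectors, the conformal invariance of the Hodge
dual on 2-forms, Euler operators, and Stokes' theorem.

Several of the ideas have earlier sources. That a self-dual complex potential in
Lorentz gauge satisfies two copies of the Weyl equation is known. It is stated in
matrix form by Kassandrov \cite{Kas}, who also notes the extra $SL(2,\mathbb{C})$
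invariance that mixes the copies. The conformal invariance of the Weyl equation is
classical \cite{PenRin}. Its symmetries of all orders were classified by
Pohjanpelto \& Anco \cite{PohAnc}, who also proceed by identifying the leading
coefficient and subtracting a known symmetry. The formula that converts a symmetry
into a current is taken from Ref.~\cite{AncThe}. Detecting a closed form that is
not locally exact by its flux is a standard device for lower-degree conservation
laws (see Ref.~\cite{Tor}). What is added here is the single expression $WN(x)$
that generates all the nonlocal objects, and the direct proofs built on it.

Sec.~\ref{sec:prelim} sets up the matrix notation. In Sec.~\ref{sec:jps} we
classify the geometric symmetries, determine their algebra, and construct the
currents. In Sec.~\ref{sec:nonlocal} we determine exactly which linear
combinations of the resulting symmetries and currents of Maxwell's equations are
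local. Some remarks follow in Sec.~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

Minkowski space has metric $\eta={\rm diag}(-1,1,1,1)$ and orientation
$\epsilon_{0123}=1$. We write $\ip{p}{q}=p^\mu q_\mu$, extended bilinearly to
complex vectors, and
${*\beta}_{\mu\nu}=\frac12\epsilon_{\mu\nu\sigma\tau}\beta^{\sigma\tau}$.
Total derivatives are denoted by $D_\mu$, and for a 1-form $Z$ we put
$(dZ)_{\mu\nu}=D_{[\mu}Z_{\nu]}$. A 2-form acts on 1-forms by
$(\beta w)_\mu=\beta_\mu{}^\nu w_\nu$.

The {\em joint potential system in Lorentz gauge} for real 1-forms $A,A'$ is
\begin{equation}
dA'={*dA},\qquad \div A=\div A'=0 .
\label{JPS}
\end{equation}
Its solutions give solutions $F=dA$ of Maxwell's equations. A {\em differential
function} is a smooth function of $x$ and finitely many derivatives of the
potentials. Equalities between differential functions are understood to hold on
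the solution jet space of (\ref{JPS}). A {\em symmetry} is a pair of differential
1-forms $(Q,Q')$ that satisfies (\ref{JPS}) in place of $(A,A')$. A current
$\Phi^\mu$ is {\em conserved} if $D_\mu\Phi^\mu=0$. It is {\em trivial} if it is a
curl $D_\nu\Theta^{\mu\nu}$ of a skew differential function $\Theta^{\mu\nu}$.

We use the complex variables
\begin{equation}
W=A+\i A',\qquad Z=Q+\i Q',\qquad G=dW=F+\i\,{*F}.
\end{equation}
The duality transformation $(A,A')\to(A',-A)$ is $W\to-\i W$. Let $\Lambda^\pm$ be
the spaces of complex 2-forms with ${*\beta}=\pm\i\beta$, that is,
\begin{equation}
\beta_{lm}=\pm\i\beta_{0j}\qquad\mbox{for $(j,l,m)$ a cyclic permutation of $(1,2,3)$}.
\label{selfdual}
\end{equation}
These spaces are orthogonal and are complex conjugates of each other. The first
equation in (\ref{JPS}) says that $dW\in\Lambda^-$. For any 2-form $\beta$ we set
$\beta^\pm=\beta\mp\i\,{*\beta}\in\Lambda^\pm$. The map $\gamma\mapsto\gamma^+$ is
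a real-linear isomorphism from real 2-forms onto $\Lambda^+$.

Let $\sigma^0=1$, let $\sigma^j$ be the Pauli matrices, and put
$\tilde\sigma^0=-1$, $\tilde\sigma^j=\sigma^j$. A complex 1-form $w$ is identified
with the matrix $w_\mu\sigma^\mu=w_0+{\bf w}\cdot{\bm\sigma}$, and
$\tilde w=w_\mu\tilde\sigma^\mu$. In particular $x=x^\mu\sigma_\mu$. Scalars are
identified with multiples of the unit matrix. The Pauli product rule
\begin{equation}
wN=(w_0N_0+{\bf w}\cdot{\bf N})
+(w_0{\bf N}+N_0{\bf w}+\i\,{\bf w}\times{\bf N})\cdot{\bm\sigma}
\label{product}
\end{equation}
gives the standard identities
\begin{equation}
p\tilde q+q\tilde p=\tilde pq+\tilde qp=\tr(p\tilde q)=2\ip{p}{q},\qquad
\det p=-\ip{p}{p},\qquad
\tilde\sigma^\mu u\,\sigma_\mu=2\,\tr u .
\label{pauli}
\end{equation}
Thus the nonzero null vectors $p$ are the matrices of rank one. For these,
$\tilde pp=0$ and $\tilde p\neq0$, so the kernel of $\tilde p$ is the image of $p$.
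To a 2-form we attach the trace-free matrix
\begin{equation}
\hat\beta=\beta_{\mu\nu}\tilde\sigma^\mu\sigma^\nu
=2\sum_{(j,l,m)\ {\rm cyclic}}(\i\beta_{lm}-\beta_{0j})\sigma^j ,
\label{hat}
\end{equation}
which vanishes exactly when $\beta\in\Lambda^-$. Finally, let
$\Weyl=\tilde\sigma^\mu D_\mu$ be the Weyl operator.

\begin{lem}
\label{lem:dict}
{\rm (i)} For any 1-form $Z$, the matrix $\Weyl Z$ is scalar if and only if
$dZ\in\Lambda^-$, and then $\Weyl Z=\div Z$. Hence the system (\ref{JPS}) is
$\Weyl W=0$, and its symmetries are the solutions of $\Weyl Z=0$.

{\rm (ii)} The elements of $\Lambda^+$ act on 1-forms as the right multiplications
by trace-free matrices, with $\beta^+w=-\frac12w\hat\beta$. The elements of
$\Lambda^-$ act as the left multiplications by trace-free matrices.
\end{lem}

\Proof{}
Splitting $\tilde\sigma^\mu\sigma^\nu$ into symmetric and skew parts gives
$\Weyl Z=\div Z+\widehat{dZ}$, which proves (i).

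For $\beta\in\Lambda^\pm$ put $N_j=\beta_{0j}$. By (\ref{selfdual}), $\beta w$ has
time component ${\bf w}\cdot{\bf N}$ and spatial part
$w_0{\bf N}\pm\i\,{\bf w}\times{\bf N}$. By (\ref{product}) this is
$w({\bf N}\cdot{\bm\sigma})$ for the upper sign and $({\bf N}\cdot{\bm\sigma})w$
for the lower sign. For the upper sign, (\ref{hat}) gives
${\bf N}\cdot{\bm\sigma}=-\frac14\hat\beta$. For a general 2-form $\beta$, the
matrix attached to $\beta^+=2\beta-\beta^-$ is $2\hat\beta$, and (ii) follows.
\endProof

A complex vector field $v$ is {\em conformal Killing} if
$\partial_{(\mu}v_{\nu)}=\frac12\Omega\eta_{\mu\nu}$, where $\Omega=\frac12\div v$.
These fields form the 15-dimensional complex Lie algebra
$\mathfrak{so}(4,2)\otimes\mathbb{C}$ and are given by
\begin{equation}
v^\mu=\big(k_1^\mu+k_2^{\mu\nu}x_\nu+k_3x^\mu\big)
+\big(\ip{k}{x}x^\mu-\tfrac12\ip{x}{x}k^\mu\big),
\label{CKV}
\end{equation}
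with constant coefficients and $k_2$ skew \cite{PenRin}. The first bracket is the
{\em homothetic} part and the second is the {\em inversion} part. Note that
$\Box v=-2k$.

Put $\zeta_{\mu\nu}=-\frac12\partial_{[\mu}v_{\nu]}$. For a homothetic field,
$\Omega$ and $\zeta$ are constant. For an inversion, $\Omega=2\ip{k}{x}$ and
$\zeta_{\mu\nu}=-k_{[\mu}x_{\nu]}$, so $\hat\zeta=\ip{k}{x}-\tilde kx$.
Lemma~\ref{lem:dict}(ii) then gives
\begin{equation}
(\tfrac14\Omega+\zeta^+)\,w=\tfrac12\,w\tilde kx\qquad\mbox{for an inversion.}
\label{inversion}
\end{equation}

\section{The joint potential system in Lorentz gauge}
\label{sec:jps}

The symmetries and the currents both rest on one identity. Let ${\cal N}$ be the
space of matrix functions
\begin{equation}
N(x)=n+\tfrac12\tilde kx ,
\label{N}
\end{equation}
where $n$ is a constant complex matrix and $k$ is a constant complex vector. Its
real dimension is 16. Since $\Weyl W=0$ and $\partial_\mu x=\sigma_\mu$, the
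identities (\ref{pauli}) give
\begin{equation}
\Weyl(WN)=\tfrac12\tilde\sigma^\mu W\tilde k\,\sigma_\mu=\tr(W\tilde k)=2\ip{k}{W} .
\label{key}
\end{equation}
The right side is a scalar, so $d(WN)\in\Lambda^-$.

\subsection{Geometric symmetries}

Following Ref.~\cite{AncThe}, we call a symmetry {\em geometric} if
\begin{equation}
Q_\mu=\Lie{\xi}A_\mu+\Lie{\xi'}A'_\mu+a_\mu{}^\nu A_\nu+a'_\mu{}^\nu A'_\nu,\qquad
Q'[A,A']=Q[A',-A],
\label{ansatz}
\end{equation}
where $\xi,\xi',a,a'$ are arbitrary smooth real functions of $x$. The second
condition is referred to as even parity. In complex form, (\ref{ansatz}) reads
$Z=\Lie{\xi-\i\xi'}W+(a-\i a')W$. Equivalently,
\begin{equation}
Z=v^\nu D_\nu W+M(W),
\label{ansatzC}
\end{equation}
where $v=\xi-\i\xi'$ and $M$ is an arbitrary $x$-dependent complex-linear map on
$2\times2$ matrices.

\begin{thm} {\bf (Classification)}
\label{thm:class}
The geometric symmetries of (\ref{JPS}) are exactly
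\begin{equation}
Z=\Lie{v}W+W\big(n+\tfrac12\tilde kx\big),
\label{solution}
\end{equation}
where $v$ is a complex conformal Killing vector (\ref{CKV}) with inversion
parameter $k$, and $n$ is a constant complex matrix. They form a real vector space
of dimension 38, closed under the duality $Z\to-\i Z$, which is the direct sum of
the seven families in Table~\ref{table:sym}.
\end{thm}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Type & $Q$ & $Z$ & Dimension\\ \hline\hline
scaling & $A$ & $W$ & 1\\
duality-rotation & $A'$ & $-\i W$ & 1\\
internal rotation/boost & $\gamma A+{*\gamma}A'$ & $-\frac12W\hat\gamma$ & 6\\ \hline
homothetic & $\Lie{\xi}A$ & $\Lie{\xi}W$ & 11\\
dual homothetic & $\Lie{\xi}A'$ & $-\i\Lie{\xi}W$ & 11\\ \hline
conformal & $(\Lie{\xi}+\frac14\Omega+\zeta)A+{*\zeta}A'$
 & $\Lie{\xi}W+\frac12W\tilde kx$ & 4\\
dual conformal & $(\Lie{\xi}+\frac14\Omega+\zeta)A'-{*\zeta}A$
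 & $-\i(\Lie{\xi}W+\frac12W\tilde kx)$ & 4\\ \hline
\end{tabular}
\caption{The geometric symmetries. Here $\gamma$ is a constant real 2-form. The
vector $\xi$ is a real homothetic field in the middle block and a real inversion
in the last block.}
\label{table:sym}
\end{center}
\end{table}

The column $Q$ is the list in Theorem~IV.1 of Ref.~\cite{AncThe}. It converts into
the column $Z$ by Lemma~\ref{lem:dict}(ii) and (\ref{inversion}). The first block
accounts for all matrices $n$, and the other two for all fields $v$.

\medskip
\Proof{ of Theorem~\ref{thm:class}}
{\em Step 1: (\ref{solution}) is a symmetry.}
The Lie derivative $\Lie{v}W_\mu=v^\nu D_\nu W_\mu+W_\nu\partial_\mu v^\nu$
commutes with $d$. Since $v$ is conformal, $\Lie{v}$ also commutes with $*$ on
2-forms. Hence $d\Lie{v}W\in\Lambda^-$, and so
\[
\Weyl\Lie{v}W=\div\Lie{v}W=(v^\nu D_\nu+\Omega)\,\div W+\ip{\Box v}{W}=-2\ip{k}{W}.
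\]
Adding (\ref{key}) gives $\Weyl Z=0$.

{\em Step 2: in any symmetry (\ref{ansatzC}), $v$ is conformal Killing.}
Let $p\neq0$ be a complex null vector and $u$ a constant matrix with
$\tilde pu=0$. Then $W=ue^{\lambda\ip{p}{x}}$ is a solution for every $\lambda$.
On this solution $e^{-\lambda\ip{p}{x}}\Weyl Z$ is a polynomial in $\lambda$, and
its linear coefficient gives
\begin{equation}
\tilde qu+\tilde pM(u)=0,\qquad q_\mu=p_\nu\partial_\mu v^\nu .
\label{symbol}
\end{equation}
Take $u=p$ and multiply on the left by $p$. Since $p\tilde p=0$, we obtain
$0=p\tilde qp=2\ip{p}{q}p$. So the quadratic form $p^\mu p^\nu\partial_\mu v_\nu$
vanishes on the null cone, and it is therefore a multiple of $\eta$.

{\em Step 3: the remainder is a constant right multiplication.}
After subtracting a symmetry from Step~1, we may assume $v=0$. Then
(\ref{symbol}) says that if both columns of $u$ lie in a line of $\mathbb{C}^2$,
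so do both columns of $M(u)$. Write $M$ in four blocks, each sending a column of
$u$ to a column of $M(u)$. Each block preserves every line and is therefore a
scalar. This means that $M(u)=uN(x)$ for some matrix function $N$.

On a constant solution $W=u$, the equation $\Weyl Z=0$ becomes
$\tilde\sigma^\mu u\,\partial_\mu N=0$. Letting $u$ have a single, arbitrary,
nonzero column gives $(\partial_\mu N_{ab})\tilde\sigma^\mu=0$ for each entry
$N_{ab}$. The $\tilde\sigma^\mu$ are linearly independent, so $N$ is constant.

Finally, if (\ref{solution}) vanishes on all solutions, then the plane waves give
$\ip{v}{p}=0$ for all null $p$. Hence $v=0$, and then $n=0$. The real dimension is
therefore $2(15+4)=38$.
\endProof

The commutators can be read off in the same notation. We regard symmetries as
linear operators on $W$; the bracket of the corresponding vector fields on jet
space differs only by a sign. For every complex conformal Killing vector put
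$X_v=\Lie{v}+\frac14\Omega+\zeta^+$. By (\ref{inversion}), $X_vW$ has the form
(\ref{solution}) for a suitable $n$.

\begin{thm} {\bf (Symmetry algebra)}
\label{thm:alg}
The operators $X_v$ commute with constant right multiplications and satisfy
$[X_v,X_{v'}]=X_{[v,v']}$. The geometric symmetries therefore form the Lie algebra
\[
\mathfrak{gl}(2,\mathbb{C})\oplus\big(\mathfrak{so}(4,2)\otimes\mathbb{C}\big)
\cong\mathbb{R}^2\oplus\mathfrak{so}(3,1)\oplus
\big(\mathfrak{so}(4,2)\otimes\mathbb{C}\big).
\]
\end{thm}

\Proof{}
From $\partial_\mu v_\nu=\frac12\Omega\eta_{\mu\nu}-2\zeta_{\mu\nu}$ we get
$X_v=v^\nu D_\nu+\frac34\Omega-\zeta^-$. By Lemma~\ref{lem:dict}(ii), $X_v$ is
$v^\nu D_\nu$ plus left multiplication by a matrix of trace $\frac34\div v$. It
therefore commutes with constant right multiplications.

Since $\div[v,v']=v(\div v')-v'(\div v)$, the symmetry
$[X_v,X_{v'}]-X_{[v,v']}$ is left multiplication by a trace-free matrix. By Step~3
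it is also a right multiplication. The matrix is thus scalar, and hence zero.
\endProof

Ref.~\cite{AncThe} remarks that odd-parity terms of order zero produce no further
symmetries, and leaves the first-order terms open. For terms of Lie derivative
type, the plane waves dispose of both.

\begin{prop}
\label{prop:parity}
Suppose that $Q$ and $Q'$ each have the form given for $Q$ in (\ref{ansatz}), with
unrelated coefficients. If $(Q,Q')$ is a symmetry, then it has even parity.
\end{prop}

\Proof{}
Now $Z$ is the sum of (\ref{ansatzC}) and a term
$v'^\nu D_\nu\bar W+M'(\bar W)$. Replacing $W$ by $\i W$ shows that this term is a
symmetry by itself. The matrix of $\bar W$ is $W^\dagger$, so we may substitute
$\bar W=ue^{\lambda\ip{p}{x}}$ whenever $p$ is null and $u\tilde p=0$.

The coefficient of $\lambda^2$ gives $\ip{v'}{p}\tilde pu=0$. The condition
$u\tilde p=0$ restricts only the rows of $u$, so we can arrange that
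$\tilde pu\neq0$. Hence $v'=0$. The coefficient of $\lambda$ then gives
$\tilde pM'(u)=0$. If $u$ is a column times a row $r\ne0$, this holds for $p=sr$
with any column $s\neq0$. The columns of $M'(u)$ thus lie in every line, so
$M'(u)=0$. Since matrices of rank one span all matrices, $M'=0$.
\endProof

\subsection{Conserved currents}

To pass to Maxwell's equations, the gauge condition on $Z$ is not needed.

\begin{prop}
\label{prop:current}
Let $Z=Q+\i Q'$ be a differential 1-form with $dZ\in\Lambda^-$. Then $P=dQ$
satisfies Maxwell's equations, and
\begin{equation}
\Phi^\mu=Q_\nu F^{\mu\nu}+Q'_\nu\,{*F}^{\mu\nu}=\Re\big(Z_\nu\bar G^{\mu\nu}\big)
\label{current}
\end{equation}
is conserved. For $Z=W$ this current is trivial.
\end{prop}

\Proof{}
Both $P=dQ$ and ${*P}=dQ'$ are closed. Next, $D_\mu\bar G^{\mu\nu}=0$ gives
$D_\mu(Z_\nu\bar G^{\mu\nu})=(dZ)_{\mu\nu}\bar G^{\mu\nu}$. This vanishes because
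$dZ\in\Lambda^-$ and $\bar G\in\Lambda^+$. For $Z=W$, substituting $F=-{*dA'}$ and
${*F}={*dA}$ gives
$\Phi^\mu=D_\sigma\big(\frac12\epsilon^{\mu\nu\sigma\tau}A'_\nu A_\tau\big)$.
\endProof

The proposition applies separately to the two terms in (\ref{solution}). For
$Z=\Lie{v}W$ we have $P=\Re\Lie{v}G$. Moreover,
$Z_\nu=2v^\sigma G_{\sigma\nu}+D_\nu\ip{v}{W}$, so $\Phi^\mu$ equals
$2\,\Re(v^\sigma G_{\sigma\nu}\bar G^{\mu\nu})$ plus a curl. Apart from that curl,
neither expression involves the potentials. Any essential dependence on potentials
must therefore come from $Z=WN$.

\section{Nonlocal symmetries and conservation laws}
\label{sec:nonlocal}

For $N\in{\cal N}$, identity (\ref{key}) and Proposition~\ref{prop:current} provide
a symmetry and a conserved current of Maxwell's equations,
\begin{equation}
P_N=\Re d(WN),\qquad \Phi_N^\mu=\Re\big((WN)_\nu\bar G^{\mu\nu}\big).
\label{PPhi}
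\end{equation}
Both are real-linear in $N$.

\begin{defn}
\label{defn:local}
A symmetry $P$ is {\em local} if it equals a smooth function of $x$ and finitely
many derivatives of $F$. A current is {\em local} if it equals such a function plus
a curl $D_\nu\Theta^{\mu\nu}$, where $\Theta$ may depend on the potentials and
finitely many of their derivatives. Otherwise they are {\em nonlocal}.
\end{defn}

Trivial currents are local, so a nonlocal current is automatically nontrivial.
Ref.~\cite{AncThe} also writes its formulas in an arbitrary gauge, by replacing $W$
with $W-d\chi$ where $\Box\chi=\div W$. Setting $\chi=0$ in Lorentz gauge recovers
the formulas used here, so our nonlocality results cover that version too.

We work on time slices. The equation $\Weyl W=0$ is the evolution equation
$D_0W=\sigma^jD_jW$. Hence $x$, together with $W_0$, ${\bf W}$ and their spatial
derivatives, are free coordinates on the solution jet space. Put
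${\bf B}=\curl{\bf W}$. From $G\in\Lambda^-$ and the closedness of $G$ we have
\begin{equation}
G_{lm}=\tfrac12B_j,\qquad G_{0j}=\tfrac{\i}{2}B_j,\qquad D_0{\bf B}=\i\,\curl{\bf B},
\label{slice}
\end{equation}
with $(j,l,m)$ cyclic. So a function of $x$ and derivatives of $F$ is a function of
$x$ and spatial derivatives of ${\bf B}$ and $\bar{\bf B}$. In particular,
{\em it does not involve $W_0$ or its spatial derivatives.} In contrast, by
(\ref{product}) the spatial part of $Z=WN$ is
\begin{equation}
{\bf Z}=W_0{\bf N}+N_0{\bf W}+\i\,{\bf W}\times{\bf N}.
\label{spatial}
\end{equation}

We also note that if ${\bf N}$ vanishes identically, then $N$ is a constant scalar.
Indeed, $n=N(0)$ is then scalar, and by linearity $\tilde kx$ is scalar for every
complex matrix $x$. It must vanish whenever $x$ has rank one, which forces $k=0$.

\subsection{Symmetries of Maxwell's equations}

\begin{thm}
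\label{thm:sym}
The symmetry $P_N$ is local if and only if $N$ is a constant complex scalar. Hence
the $P_N$ with $\tr n=0$ form a 14-dimensional real vector space in which every
nonzero element is nonlocal.
\end{thm}

\Proof{}
If $N=c$ is a constant scalar, then $P_N=\Re(cG)$ is local. Conversely, let $P_N$
be local. Then so is $dZ=P_N+\i\,{*P_N}$, and hence so is its spatial part
$\curl{\bf Z}$. By (\ref{spatial}), the only term of $\curl{\bf Z}$ containing
derivatives of $W_0$ is $\nabla W_0\times{\bf N}$. This term must vanish, so
${\bf N}=0$ everywhere.
\endProof

To obtain the tensor form of these symmetries, take $\gamma$ and $k$ real, and let
$\zeta_{\mu\nu}=\gamma_{\mu\nu}-k_{[\mu}x_{\nu]}$. Then
\begin{equation}
Y_{\mu\nu}={*\zeta}_{\mu\nu}
={*\gamma}_{\mu\nu}-\tfrac12\epsilon_{\mu\nu\sigma\tau}k^\sigma x^\tau
\end{equation}
is the general Killing-Yano tensor considered in Ref.~\cite{AncThe}. Put
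$\omega=\frac13x_\sigma\partial_\tau{*Y}^{\sigma\tau}=\frac12\ip{k}{x}$ and
$N_Y=-\frac12\hat\gamma+\frac12\tilde kx$. By Lemma~\ref{lem:dict}(ii) and
(\ref{inversion}),
\begin{equation}
WN_Y=(\omega-{*Y}-\i Y)\,W .
\label{NY}
\end{equation}
The functions $N_Y$ and $-\i N_Y$ span the subspace $\tr n=0$ of ${\cal N}$. It has
a basis of six elements of internal rotation/boost type ($k=0$), four of conformal
type ($N_Y$ with $\gamma=0$), and four of dual type ($-\i N_Y$ with $\gamma=0$).

Write $P_Y$ and $P'_Y$ for the symmetries given by $N_Y$ and $-\i N_Y$. With
$A_{\mu\nu}=D_{(\mu}A_{\nu)}$, and likewise for $A'$, we find
\begin{equation}
(P_Y)_{\mu\nu}=\omega F_{\mu\nu}
-A^\sigma{}_{[\mu}\,{*Y}_{\nu]\sigma}+A'^\sigma{}_{[\mu}Y_{\nu]\sigma}
+A^\sigma\partial_\sigma{*Y}_{\mu\nu}+A'^\sigma\partial_\sigma Y_{\mu\nu} .
\label{PY}
\end{equation}
To see this, apply $\Re d$ to (\ref{NY}). The skew part of $D_\mu W_\sigma$ gives
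$\omega F$ together with a multiple of the commutator of $\zeta^+$ and $G$. That
commutator vanishes because right and left multiplications commute. The
undifferentiated terms follow from
$\partial_{[\mu}Y_{\nu]\sigma}=\partial_\sigma Y_{\mu\nu}$ and
$(\partial_{[\mu}\omega)A_{\nu]}-A^\sigma\partial_{[\mu}{*Y}_{\nu]\sigma}
=k_{[\mu}A_{\nu]}=A^\sigma\partial_\sigma{*Y}_{\mu\nu}$.

The duality transformation $W\to-\i W$ sends $P_Y$ to $P'_Y$, and $P'_Y$ to $-P_Y$.
For constant $Y$ we have $N_{*Y}=\i N_Y$, so $P'_Y=-P_{*Y}$. Together with
Theorem~\ref{thm:sym}, these facts give Theorem~V.2 of Ref.~\cite{AncThe}.

\subsection{Conservation laws of Maxwell's equations}

\begin{thm}
\label{thm:cons}
The current $\Phi_N$ is local if and only if $N$ is a constant real scalar, in
which case it is trivial. Hence the $\Phi_N$ span a 15-dimensional real vector
space of conservation laws in which every nonzero element is nonlocal. A basis
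consists of the duality-rotation current ($N=-\i$), six currents of internal
rotation/boost type, four of conformal type, and four of dual type.
\end{thm}

\Proof{}
For a constant real scalar $N$, the current is trivial by
Proposition~\ref{prop:current}. Conversely, suppose that $\Phi_N$ is local. By
(\ref{slice}), its density satisfies
\begin{equation}
\Phi_N^0=-\tfrac12\Im({\bf Z}\cdot\bar{\bf B})=\psi+D_j\Theta^{0j},
\label{density}
\end{equation}
where $\psi$ is a function of $x$ and spatial derivatives of
${\bf b}=\curl{\bf A}$ and ${\bf b}'=\curl{\bf A}'$. This is an identity in free
coordinates. We may therefore apply the spatial Euler operators (variational
derivatives, with time as a parameter), which annihilate $D_j\Theta^{0j}$
\cite{Olv}.

First vary $A_0$ and $A'_0$. These do not occur in $\psi$, so (\ref{spatial}) gives
$\Im({\bf N}\cdot\bar{\bf B})=\Re({\bf N}\cdot\bar{\bf B})=0$. The value of
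${\bf B}$ at a point is arbitrary. Hence ${\bf N}=0$ everywhere, and $N$ is a
constant scalar $c_1+\i c_2$. The density reduces to
\[
\Phi_N^0=-\tfrac12c_1({\bf A}'\cdot{\bf b}-{\bf A}\cdot{\bf b}')
-\tfrac12c_2({\bf A}\cdot{\bf b}+{\bf A}'\cdot{\bf b}').
\]

Now vary ${\bf A}$. Since $\psi$ depends on ${\bf A}$ only through ${\bf b}$,
integration by parts gives
\begin{equation}
-c_2\,{\bf b}=\curl{\bf e},\qquad {\bf e}=\delta\psi/\delta{\bf b},
\label{exact}
\end{equation}
where ${\bf e}$ is a smooth function of $x$ and finitely many spatial derivatives
of ${\bf b},{\bf b}'$. Identity (\ref{exact}) is pointwise, and a divergence-free
field is a curl near each point. So (\ref{exact}) holds for divergence-free
${\bf b},{\bf b}'$ on any open set of a time slice.

Take ${\bf b}={\bf x}/|{\bf x}|^3$ and ${\bf b}'=0$ on $\mathbb{R}^3\setminus\{0\}$.
Then ${\bf e}$ is a smooth vector field on this set, and by Stokes' theorem its
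curl has zero flux through the unit sphere. The flux of ${\bf b}$ is $4\pi$, so
$c_2=0$.

Thus the local currents correspond to a line in the 16-dimensional space
${\cal N}$. A complement to this line is spanned by $-\i$ and the subspace
$\tr n=0$, which gives the stated basis.
\endProof

In tensor form, the duality-rotation current is
$A'_\nu F^{\mu\nu}-A_\nu\,{*F}^{\mu\nu}$. By (\ref{current}) and (\ref{NY}), the
currents belonging to $N_Y$ and $-\i N_Y$ are
\begin{eqnarray}
\Phi_Y^\mu&=&Y_\nu{}^\sigma\,T_\sigma{}^{\mu\nu}
-{*Y}_\nu{}^\sigma\,S_\sigma{}^{\mu\nu}+\omega\,S_\nu{}^{\mu\nu},\\
\Phi'^{\,\mu}_Y&=&-Y_\nu{}^\sigma\,S_\sigma{}^{\mu\nu}
-{*Y}_\nu{}^\sigma\,T_\sigma{}^{\mu\nu}+\omega\,T_\nu{}^{\mu\nu},
\end{eqnarray}
where $S_\sigma{}^{\mu\nu}=A_\sigma F^{\mu\nu}+A'_\sigma\,{*F}^{\mu\nu}$ and
$T_\sigma{}^{\mu\nu}=A'_\sigma F^{\mu\nu}-A_\sigma\,{*F}^{\mu\nu}$. All of these
currents are duality invariant, because (\ref{PPhi}) pairs $W$ with $\bar G$. For
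constant $Y$ we have $\Phi'_Y=-\Phi_{*Y}$. These are the currents of
Ref.~\cite{AncThe}, so Theorem~\ref{thm:cons} gives Theorem~V.5 of that paper
together with its corollary.

\section{Concluding remarks}
\label{sec:concl}

The numbers 38, 14 and 15 have a simple origin. The first counts the complex
conformal Killing vectors and the constant matrices. The other two count the
16-dimensional space ${\cal N}$ modulo its complex scalars and modulo its real
scalars. The Lie derivative term in (\ref{solution}) contributes only local
symmetries and currents. Hence, modulo local ones, the geometric symmetries yield
through Proposition~\ref{prop:current} exactly the spaces in
Theorems~\ref{thm:sym} and~\ref{thm:cons}.

The proof of Theorem~\ref{thm:cons} also distinguishes two reasons for
nonlocality. When ${\bf N}\neq0$, the density has a nonzero variational derivative
with respect to $W_0$, which is residual gauge data on the slice. The
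duality-rotation current passes this test, and is nonlocal instead because the
magnetic field is not the curl of a local expression in the field.

Ref.~\cite{AncThe} contains in addition a study of the local 1-form and 2-form
cohomology of the potential systems without a gauge. That separate part of the
paper is neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{AncPoh}
S.C. Anco and J. Pohjanpelto,
Classification of local conservation laws of Maxwell's equations,
Acta Appl. Math. {\bf 69} (2001), 285--327; arXiv:math-ph/0108017.

\bibitem{PohAnc}
J. Pohjanpelto and S.C. Anco,
Generalized symmetries of massless free fields on Minkowski space,
SIGMA {\bf 4} (2008), 004; arXiv:0801.1892.

\bibitem{FusNik}
W.I. Fushchich and A.G. Nikitin,
{\em Symmetries of Maxwell's Equations} (Reidel, Dordrecht, 1987).

\bibitem{Cal}
M.G. Calkin,
An invariance property of the free electromagnetic field,
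Am. J. Phys. {\bf 33} (1965), 958.

\bibitem{CamBar}
R.P. Cameron and S.M. Barnett,
Electric-magnetic symmetry and Noether's theorem,
New J. Phys. {\bf 14} (2012), 123019.

\bibitem{AncBlu}
S.C. Anco and G. Bluman,
Nonlocal symmetries and nonlocal conservation laws of Maxwell's equations,
J. Math. Phys. {\bf 38} (1997), 3508--3532.

\bibitem{AncThe}
S.C. Anco and D. The,
Symmetries, conservation laws, and cohomology of Maxwell's equations using potentials,
Acta Appl. Math. {\bf 89} (2005), 1--52; arXiv:math-ph/0501052.
Theorem numbers refer to the arXiv version.

\bibitem{Kas}
V.V. Kassandrov,
Singular sources of Maxwell fields with self-quantized electric charge,
arXiv:physics/0308045, Sec.~4.

\bibitem{PenRin}
R. Penrose and W. Rindler,
{\em Spinors and Space-Time}, Vols.~1 and~2
(Cambridge University Press, 1984 and 1986).

\bibitem{Tor}
C.G. Torre,
Local cohomology in field theory (with applications to the Einstein equations),
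arXiv:hep-th/9706092.

\bibitem{Olv}
P.J. Olver,
{\em Applications of Lie Groups to Differential Equations}, 2nd ed.
(Springer, New York, 1993).

\end{thebibliography}

\end{document}
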